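\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mBB}{\mathrm{mBB}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\MCov}{\operatorname{MCov}}
\newcommand{\sBM}{\operatorname{sBM}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lcx}{\le_{\mathrm{cx}}}
\newcommand{\eps}{\varepsilon}

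\title{Bass martingales need not stretch,\\ whatever the terminal density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beiglb\"ock, Hasenbichler and Pammer recently constructed, in each dimension $d\ge2$, a pair of marginals joined by a Bass martingale that does not solve the martingale Benamou--Brenier problem. We show that one of the two marginals may be prescribed. Every absolutely continuous terminal law with finite second moment, for instance the Gaussian, is reached by a continuum of different Bass martingales with a common initial law. The initial laws for which this happens are dense in total variation. For a prescribed initial law we obtain a complete answer: it starts a non-optimal Bass martingale if and only if its support is unbounded or has a supporting hyperplane of measure zero. Finally, a $p$-th moment of the Bass measure and a $q$-th moment of the terminal law, $q\ge2$, guarantee optimality if and only if $1/p+1/q\le1$.
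\end{abstract}

\noindent{\small\textbf{Keywords:} Martingale optimal transport; Bass martingales; stretched Brownian motion; non-uniqueness; Jensen gaps.\par}

\section{Introduction}

Marginals $\mu,\nu$ are always taken from $\Pcal_2(\R^d)$. We write $\mu\lcx\nu$ for the convex order, $\Mcal(\mu,\nu)$ for the set of martingale couplings, and $\pi_x$ for the conditional laws of a coupling $\pi$. For a nonzero finite measure $\rho$ we put $I(\rho):=\operatorname{ri}\conv\supp\rho$. Let $\gamma$ be the standard Gaussian law and let
\[
 H(p):=\MCov(p,\gamma)=\sup\{\E[Y\cdot Z]:Y\sim p,\ Z\sim\gamma\}.
\]
In its static form \cite[Theorem~2.2]{BBHK}, the martingale Benamou--Brenier problem is
\begin{equation}\tag{mBB}
 \mBB(\mu,\nu)=\sup_{\pi\in\Mcal(\mu,\nu)}J(\pi),\qquad J(\pi):=\int H(\pi_x)\,\mu(\rmd x).
\end{equation}
It has exactly one solution $\sBM(\mu,\nu)$, which couples the endpoints of \emph{stretched Brownian motion}.

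Now let $B$ be a Brownian motion with $B_0\sim\alpha$, and let $\psi:\R^d\to\R$ be convex with $\nabla\psi(B_1)$ square integrable. Then
\begin{equation}\tag{Bass}
 M_t=\E[\nabla\psi(B_1)\mid B_t],\qquad 0\le t\le1,
\end{equation}
is the \emph{Bass martingale} with potential $\psi$ and Bass measure $\alpha$. The law of $(M_0,M_1)$ is a \emph{Bass coupling}. Its marginals are irreducible, meaning that any two sets charged by $\mu$ and $\nu$ are connected by some martingale coupling. Conversely, stretched Brownian motion between irreducible marginals is a Bass martingale \cite{BBST}.

On the line, all Bass martingales are optimal \cite{BBHK}. For $d\ge2$, Beiglb\"ock, Hasenbichler and Pammer \cite[Theorem~1.1]{BHP} found a compactly supported pair that is joined by two Bass martingales, one of them not optimal. Both marginals are built for this purpose: $\mu$ is purely atomic, and $\nu$ has infinitely many atoms with finely tuned positions and weights. One might hope that the Bass property still characterizes optimality for regular marginals, or at least for a Gaussian target. We show that no terminal density has this property.

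Say that $(\mu,\nu)$ \emph{carries a Bass continuum} if the values of $J$ on the Bass couplings in $\Mcal(\mu,\nu)$ include a nondegenerate interval. Such a pair is irreducible. It is joined by continuum many Bass martingales with different laws, only one of which is stretched Brownian motion.

\begin{theorem}[Main result]\label{thm:main}
Let $d\ge2$ and let $\nu\in\Pcal_2(\R^d)$ be absolutely continuous. The laws $\mu$ for which $(\mu,\nu)$ carries a Bass continuum are dense in $\{\mu:\mu\lcx\nu\}$ with respect to total variation. For each $\eps\in(0,1)$, one of them has the form $(1-\eps)\nu+\eps\varphi(x)\,\rmd x$, where $\varphi$ is a smooth probability density on $I(\nu)$.
\end{theorem}

Taking $\nu$ uniform on a ball recovers \cite[Theorem~1.1]{BHP}. Taking $\nu=\gamma$ gives an example in which both marginals have smooth, strictly positive densities on $\R^d$. Absolute continuity cannot be replaced by any condition on the support.

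\begin{proposition}\label{prop:support}
Every nonempty closed subset of $\R^d$ is the support of some $\nu\in\Pcal_2(\R^d)$ such that all Bass martingales with terminal law $\nu$ are stretched Brownian motions.
\end{proposition}

We do not characterize the singular terminal laws that admit a non-optimal Bass martingale.

\subsection*{Prescribing the initial law}

For initial laws there is a full characterization.

\begin{theorem}[Initial laws]\label{thm:initial}
For $d\ge2$ and $\mu\in\Pcal_2(\R^d)$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some Bass martingale with initial law $\mu$ is not stretched Brownian motion.
\item[(b)] There is $\nu$ such that $(\mu,\nu)$ carries a Bass continuum.
\item[(c)] The support of $\mu$ is unbounded, or it has a supporting hyperplane of $\mu$-measure zero.
\end{enumerate}
\end{theorem}

Every atomless $\mu$ satisfies (c), since a compact set has a supporting hyperplane that touches it in a single point. Bass martingales are known to be optimal under \emph{strict irreducibility}, that is, when $\supp\mu$ is a compact subset of $I(\nu)$ \cite[Corollary~2.8]{BHP}. Theorem~\ref{thm:initial} says that an initial law forces optimality only if it forces strict irreducibility.

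\subsection*{Integrability of the Bass measure}

By \cite[Proposition~2.2]{BHP}, optimality also holds if $\alpha$ and $\nu$ have moments of conjugate orders. We show that this range of exponents is exact, and we refine the condition on its boundary. Here $\Pcal_\infty$ denotes the compactly supported laws.

\begin{theorem}[Sharp exponents]\label{thm:moments}
Let $d\ge2$, $0<p<\infty$ and $2\le q\le\infty$. All Bass martingales with $\alpha\in\Pcal_p(\R^d)$ and $\nu\in\Pcal_q(\R^d)$ are stretched Brownian motions if and only if $\frac1p+\frac1q\le1$. If $\frac1p+\frac1q=1$, then moreover:
\begin{enumerate}
\item[(i)] the conditions $\nu\in\Pcal_q(\R^d)$ and $\liminf_{R\to\infty}R^p\alpha(|a|>R)<\infty$ imply optimality;
\item[(ii)] for $2<q<\infty$, the conditions $\nu(|y|>R)=O(R^{-q})$ and $\alpha(|a|>R)=O(R^{-p})$ do not.
\end{enumerate}
\end{theorem}

\subsection*{Jensen gaps and circulations}

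For a convex function $f$ that is finite $\mu$-a.e., the \emph{Jensen gap} of $\pi\in\Mcal(\mu,\nu)$ is
\[
 D_\pi(f):=\int\Bigl[\int f\,\rmd\pi_x-f(x)\Bigr]\mu(\rmd x)\in[0,\infty].
\]
It is determined by the marginals when $f\in L^1(\nu)$. The discovery of \cite{BHP} is that otherwise it can depend on $\pi$, and that penalizing it then produces a non-optimal Bass coupling. We rely on both ideas. Our task is to create this dependence inside a given measure.

We take $f$ affine on each of infinitely many convex cells. A coupling that moves mass only within cells has gap zero. With finitely many cells, every coupling with the same marginals would have gap zero as well. With infinitely many, two neighbouring cells can exchange mass and hand the resulting error in their barycenters on to later cells. We call such a system of exchanges a circulation.

In the absence of atoms, each exchange must take place in a thin slab along a cell boundary. The more we want to reduce the error in one step, the thinner the slab must be, and the less mass it holds. Thus the error can only be reduced gradually, whereas the density of $\nu$ may decay arbitrarily fast. We overcome this by letting the cells wind many times around a fixed polygon, and moving to a larger polygon only when the error has become small enough.

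\subsection*{Related literature}

The construction (Bass) goes back to Bass \cite{Ba}. Its link with (mBB) was developed in \cite{BBHK,BBST}, and Bass potentials can be computed by the martingale Sinkhorn algorithm \cite{HJLOP}. In dimension one, Jensen gaps depend only on the marginals \cite{BJ}. Martingale transport in higher dimensions is unstable \cite{BrJu,BHP}; see \cite{MW} for a sufficient condition for stability. The extremality in convex order of measures obtained by collapsing the cells of a finite Laguerre tessellation is studied in \cite{KMSW,BGMN}.

The work closest to ours is \cite{BHP}. In addition to the ideas already mentioned, we use its structure results for cyclically monotone couplings. The example behind Theorem~\ref{thm:moments} starts from a version, with general exponent, of the dyadic convex function in \cite[Section~3]{BHP}. Unlike there, the potential and the Bass measure are explicit, which lets us read off their tails.

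\section{Optimality, Jensen gaps, and Bass continua}\label{sec:structure}

In this section we characterize the optimal Bass couplings and give a sufficient condition for a Bass continuum. As usual we assume that $\supp\nu$ affinely spans $\R^d$. The general case follows by passing to the affine hull and projecting $B$ orthogonally, which does not increase $|B_0|$. We use freely that the barycenter of $\rho$ lies in $I(\rho)$, and that an absolutely continuous $\rho$ is concentrated on the open set $I(\rho)$.

A coupling $\kappa$ is \emph{MC-cyclically monotone} on a $\mu$-full set $G$ if $\sum_iH(\kappa_{x_i})\ge\sum_iH(q_i)$ for all finite families $x_i\in G$ and $q_i\in\Pcal_2(\R^d)$ such that $q_i$ has barycenter $x_i$ and $\sum_iq_i=\sum_i\kappa_{x_i}$. We need three known results.

\begin{enumerate}
\item[(F1)] Let $\kappa$ be a Bass coupling with potential $\psi$, and put $w=\psi^*$ and $w^C=(\psi\star\gamma)^*$. Then $\nabla(\psi\star\gamma)$ is a homeomorphism of $\R^d$ onto $I(\nu)$. If $a(\cdot)$ denotes its inverse, then for $\mu$-a.e.\ $x$,
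\[
 \kappa_x=\nabla\psi(a(x)+\cdot)_\#\gamma\sim\nu,\qquad \int w\,\rmd\kappa_x-w^C(x)=H(\kappa_x).
\]
See \cite[Proposition~2.1]{BHP}.
\item[(F2)] The functional $J$ is upper semicontinuous on the weakly compact set $\Mcal(\mu,\nu)$, and its maximizer is MC-cyclically monotone \cite[Proposition~2.8 and Theorem~5.3]{BBP}.
\item[(F3)] If $\kappa$ is MC-cyclically monotone on $G$, any two of the sets $I(\kappa_x)$, $x\in G$, are equal or disjoint. If $\mu$-almost all of them are equal, $\kappa$ is a Bass coupling \cite[Proposition~2.4 and its proof]{BHP}.
\end{enumerate}

\paragraph{When a Bass coupling is optimal.}
For $p\in\Pcal_2(\R^d)$, let $\psi_p$ be the convex function with $(\nabla\psi_p)_\#\gamma=p$ and $\int\psi_p\,\rmd\gamma=0$, and set $w_p=\psi_p^*$. Integrating Fenchel's inequality against $\gamma$ gives $w_p\ge0$. Since $\nabla\psi_p$ takes its values in $\overline{I(p)}$, we have $w_p=\infty$ outside $\overline{I(p)}$.

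\begin{lemma}\label{lem:variation}
For $\kappa,\pi\in\Mcal(\mu,\nu)$, as $\eps\downarrow0$,
\begin{equation}\label{eq:variation}
 \frac{J((1-\eps)\kappa+\eps\pi)-J(\kappa)}{\eps}\ \uparrow\ \iint w_{\kappa_x}\,\rmd\pi_x\,\mu(\rmd x)-J(\kappa).
\end{equation}
\end{lemma}

\begin{proof}
By Fenchel's inequality, $H(q)\le\int w_p\,\rmd q$, with equality for $q=p$. In particular $H$ is concave. For $p_\eps=(1-\eps)p+\eps q$, we apply this with $w_{p_\eps}$ and with $w_p$ to obtain
\[
 \int w_{p_\eps}\,\rmd q\le\frac{H(p_\eps)-(1-\eps)H(p)}{\eps}\le\int w_p\,\rmd q .
\]
Since $p_\eps\to p$ in $\Wcal_2$, the Brenier maps $\nabla\psi_{p_\eps}$ converge to $\nabla\psi_p$ in probability \cite[Corollary~5.23]{Vi}, and hence in $L^2(\gamma)$. By the Gaussian Poincar\'e inequality, $\psi_{p_\eps}\to\psi_p$ in $L^2(\gamma)$, and then pointwise by convexity. Therefore $\liminf w_{p_\eps}\ge w_p$, and by Fatou's lemma the middle term tends to $\int w_p\,\rmd q$. Difference quotients of a concave function are monotone, so \eqref{eq:variation} follows by monotone convergence.
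\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\kappa\in\Mcal(\mu,\nu)$ be a Bass coupling with potential $\psi$, and let $w=\psi^*$. Then $D_\kappa(w)<\infty$ and
\[
 J(\pi)-J(\kappa)\le D_\pi(w)-D_\kappa(w),\qquad\pi\in\Mcal(\mu,\nu).
\]
Moreover, $\kappa=\sBM(\mu,\nu)$ if and only if $D_\pi(w)\le D_\kappa(w)$ for all $\pi\in\Mcal(\mu,\nu)$.
\end{corollary}

\begin{proof}
By (F1), $w_{\kappa_x}(y)=w(y)-w^C(x)-a(x)\cdot(y-x)$. Since $w^C\le w$, (F1) also gives $D_\kappa(w)\le J(\kappa)<\infty$. Hence the limit in \eqref{eq:variation} equals $D_\pi(w)-D_\kappa(w)$. Both assertions follow.
\end{proof}

\paragraph{When there is a continuum of Bass couplings.}
Call $\chi\in\Mcal(\mu,\nu)$ \emph{linked} if there are open convex sets $O_0,O_1,\dots$ such that $O_n\cap O_{n+1}\ne\varnothing$ for all $n$, the convex hull of $\bigcup_nO_n$ has full $\mu$-measure, and each $O_n$ is contained in $I(\chi_x)$ for all $x$ in some set of positive $\mu$-measure. The next result is a constrained form of the penalization in \cite[Sections~4 and~5]{BHP}. It requires neither compact supports nor an atomic initial law.

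\begin{proposition}\label{prop:continuum}
Let $f$ be lower semicontinuous, convex, finite $\mu$-a.e., and not $\nu$-a.e.\ equal to an affine function. Suppose that $\Mcal(\mu,\nu)$ contains a coupling $\pi$ with $D_\pi(f)=0$ and a linked coupling $\chi$ with $D_\chi(f)<\infty$. Then $(\mu,\nu)$ carries a Bass continuum.
\end{proposition}

\begin{proof}
After subtracting an affine function, $f\ge0$. Then
\[
 D_\kappa(f)=\sup_k\Bigl(\int\mathbf 1_{\{f(x)\le k\}}f(y)\,\kappa(\rmd x,\rmd y)-\int_{\{f\le k\}}f\,\rmd\mu\Bigr)
\]
is weakly lower semicontinuous in $\kappa\in\Mcal(\mu,\nu)$, because the first marginal is fixed. By (F2),
\[
 V(t):=\max\{J(\kappa):\kappa\in\Mcal(\mu,\nu),\ D_\kappa(f)\le t\}
\]
is attained for every $t>0$. Let $\kappa$ be any maximizer. We claim that it is a Bass coupling.

The sets $G_k=\{x:\int f\,\rmd\kappa_x\le k\}$ increase to a $\mu$-full set, and $f$ is integrable for both marginals of $\kappa|_{G_k\times\R^d}$. Replacing this part of $\kappa$ by another martingale coupling with the same marginals therefore leaves the gap unchanged. Hence this part, once normalized, maximizes $J$ between its own marginals. By (F2) it is MC-cyclically monotone. After discarding countably many null sets, so is $\kappa$, on some $\mu$-full set $G$.

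Mixing $\chi$ with $\pi$, we may assume $D_\chi(f)\le t$. Then all mixtures of $\kappa$ and $\chi$ are admissible, so Lemma~\ref{lem:variation} gives $\int w_{\kappa_x}\,\rmd\chi_x<\infty$ for $\mu$-a.e.\ $x$. Thus $I(\chi_x)\subseteq\overline{I(\kappa_x)}$ almost surely, and each open set $O_n$ lies in $I(\kappa_{x_n})$ for some $x_n\in G$. By (F3) the sets $I(\kappa_{x_n})$ all coincide with one convex set $I$, and $\mu(I)=1$. For $x\in G\cap I$ we have $x\in I(\kappa_x)\cap I$, so $I(\kappa_x)=I$. The claim now follows from (F3).

The function $V$ is finite and concave, hence continuous, on $(0,\infty)$. It remains to show that it is not constant. If it were, a weak limit point $\kappa$ of maximizers as $t\downarrow0$ would be a maximizer for $t=1$ with $D_\kappa(f)=0$. By the claim and (F1), there would be $x\in I(\nu)$ with $\kappa_x\sim\nu$ and $\int f\,\rmd\kappa_x=f(x)<\infty$. Then $f$ is finite on $I(\nu)$ and agrees $\nu$-a.e.\ with an affine function supporting it at $x$. This was excluded.
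\end{proof}

\section{One circulation, infinitely many cells}\label{sec:circulation}

We now construct the circulation used for both Theorem~\ref{thm:main} and Theorem~\ref{thm:initial}. Write $|A|$ for Lebesgue measure and $\hat y=(1,y)\in\R^{1+d}$. For a signed measure $\sigma$, the vector $[\sigma]:=\int\hat y\,\sigma(\rmd y)$ records its mass and first moment. We identify an affine function $g$ with the linear functional on $\R^{1+d}$ satisfying $g([\sigma])=\int g\,\rmd\sigma$. A \emph{chart} is an affine bijection $u=(u_1,\dots,u_d)$ of $\R^d$. It induces the linear bijection $\hat u(v)=(v_0,u_1(v),\dots,u_d(v))$ of $\R^{1+d}$.

The first lemma describes a single exchange across a hyperplane.

\begin{lemma}\label{lem:exchange}
There is $\eta_0=\eta_0(d)\in(0,\frac12)$ with the following property. Let $\omega$ be a chart, let
\[
 A(\omega):=\{|\omega|_\infty\le1,\ |\omega_1|\ge\tfrac12\},
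\]
and let $E$ be a Borel set with $|A(\omega)\setminus E|\le\eta_0|A(\omega)|$. Let $v\in\R^{1+d}$ satisfy $\omega_1(v)>0$ and
\[
 |v_0|+\sum_{i\ge2}|\omega_i(v)|\le\eta_0\,\omega_1(v).
\]
Then $v=[\sigma]$ for a signed measure $\sigma$ on $A(\omega)\cap E$ whose density on this set is nonzero, has the sign of $\omega_1$, and is at most $2\omega_1(v)/|A(\omega)|$ in absolute value.
\end{lemma}

\begin{proof}
We may assume that $\omega$ is the identity and $v_1=1$. Let $m$ be the uniform law on $A(\omega)$ and let $G_E=\int_E\hat y\hat y^\top\rmd m$. Put $\sigma=(\hat y\cdot G_E^{-1}v)\,m|_E$, so that $[\sigma]=v$. If $E=A(\omega)$ and $v=(0,1,0,\dots,0)$, then $G_E$ is diagonal and invertible, and $\hat y\cdot G_E^{-1}v=\frac{12}7y_1$. As $\frac12\le|y_1|\le1$ on $A(\omega)$, the assertion follows by continuity in $(G_E,v)$.
\end{proof}

\begin{definition}
A \emph{staircase} consists of affine functions $g_0,g_1,\dots$ and charts $u^1,u^2,\dots$ with $u^n_1=g_n$ and $u^n_2=g_{n-1}$, such that
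\[
 g_k\le-2\quad\text{on the box }Q_n:=\{|u^n|_\infty\le4\}\qquad\text{for all }k>n\ge1 .
\]
\end{definition}

\begin{lemma}[Circulation]\label{lem:circulation}
There are constants $\eta,K_*>0$, depending only on $d$, with the following property. Consider a staircase, Borel sets $E_n\subseteq Q_n$ with $|Q_n\setminus E_n|\le\eta|Q_n|$, and numbers $K_n\ge K_*$ and $\Lambda_0,\Lambda_1,\ldots>0$ such that, for $n\ge1$,
\begin{equation}\label{eq:growth}
 \|\hat u^n\|,\ \|(\hat u^n)^{-1}\|\le K_n,\qquad K_{n+1}\ge2K_n,\qquad\Lambda_n\ge K_{n+1}^6\Lambda_{n-1}.
\end{equation}
For $\tau_n\in[0,1]$ put $f_n=\Lambda_n(g_n+\tau_n)$ and $f=\sup_{n\ge0}f_n$. Let the \emph{cell} $C_n$ be the convex set on which $n$ is the least index attaining this supremum. Then the $\tau_n$ can be chosen so that there are absolutely continuous signed measures $\xi_0,\xi_1,\dots$ satisfying:
\begin{enumerate}
\item[(i)] $[\xi_n]=0$ for all $n$, and $\sum_n\xi_n=0$, with absolute convergence in total variation;
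\item[(ii)] $\xi_n^-$ is concentrated on $C_n$, and $\xi_n^+(C_{n+1})>0$;
\item[(iii)] $\sum_n\int(f-f_n)\,\rmd\xi_n^+<\infty$;
\item[(iv)] $|\xi_n|\le\sum_{k\ge n\vee1}\lambda_k$, where $\lambda_k$ is a measure on $E_k$ with
\[
 \int|\hat y|^2\,\rmd\lambda_k\le\frac{K_k^4}{\Lambda_{k-1}},\qquad
 \frac{\rmd\lambda_k}{\rmd y}\le\frac{K_k^{d+4}\Lambda_k}{\Lambda_{k-1}^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The letter $c$ denotes constants depending only on $d$, and $K_*$ is taken large compared with all of them. Set
\[
 b_n=\Lambda_{n-1}/K_n^2,\qquad m_n=K_n/\Lambda_{n-1},\qquad\text{so that}\quad b_nm_n=1/K_n .
\]
Whatever the choice of the $\tau_k$, \eqref{eq:growth} gives
\begin{equation}\label{eq:size}
 |f_k(v)|\le2K_n\Lambda_k|v|\quad(k\le n),\qquad|\hat y|\le cK_n\quad(y\in Q_n).
\end{equation}
Together with $\Lambda_{n-2}\le K_n^{-6}\Lambda_{n-1}$ and the definition of a staircase, this shows that on $Q_n$,
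\begin{equation}\label{eq:others}
 |f_k|<b_n/2\quad(k\le n-2),\qquad f_k\le-\Lambda_{n-1}\quad(k>n).
\end{equation}

\emph{Step 1: two slabs in each box.} For $n\ge1$ consider the charts
\[
 \omega^n=\Bigl(\frac{f_n-f_{n-1}}{b_n},\,u^n_2-3,\,u^n_3,\dots,u^n_d\Bigr),\qquad
 \tilde\omega^n=\Bigl(-\frac{f_n}{b_n},\,u^n_2+3,\,u^n_3,\dots,u^n_d\Bigr),
\]
and let $A_n=A(\omega^n)$ and $\tilde A_n=A(\tilde\omega^n)$. On both sets $|f_n|\le6\Lambda_{n-1}$, hence $|g_n|\le2$. They are therefore disjoint subsets of $Q_n$, and
\begin{equation}\label{eq:volume}
 |A_n|=|\tilde A_n|=\frac{b_n|Q_n|}{2\cdot4^d\Lambda_n}\ge\frac{b_n}{K_n^d\Lambda_n}.
\end{equation}
Put $\eta=4^{-d-1}\eta_0$ and $\tau_0=0$, and suppose that $\tau_{n-1}$ has been chosen. A fixed point belongs to $A_n$ for a set of parameters $\tau_n$ of measure at most $b_n/\Lambda_n$. The same is true of $\tilde A_n$. By Fubini's theorem, some $\tau_n\in[0,1]$ satisfies
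\[
 |A_n\setminus E_n|+|\tilde A_n\setminus E_n|\le2\eta|Q_n|b_n/\Lambda_n=\eta_0|A_n| .
\]
We fix this value, so that Lemma~\ref{lem:exchange} is available in both charts with $E=E_n$.

We have $f_{n-1}\ge2\Lambda_{n-1}$ on $A_n$ and $f_{n-1}\le-\Lambda_{n-1}$ on $\tilde A_n$. Hence \eqref{eq:others} determines the cells on the two sides of each slab:
\begin{equation}\label{eq:sides}
\begin{aligned}
 A_n\cap\{\omega^n_1>0\}&\subseteq C_n, & A_n\cap\{\omega^n_1<0\}&\subseteq C_{n-1} &&(n\ge1),\\
 \tilde A_n\cap\{\tilde\omega^n_1>0\}&\subseteq C_0\cup\dots\cup C_{n-2},\quad & \tilde A_n\cap\{\tilde\omega^n_1<0\}&\subseteq C_n &&(n\ge2).
\end{aligned}
\end{equation}
It also gives
\begin{equation}\label{eq:cost}
 f-f_n,\ f-f_{n-1}\le b_n\ \text{ on }A_n,\qquad f-f_n,\ f-f_0\le2b_n\ \text{ on }\tilde A_n\quad(n\ge2\text{ for }\tilde A_n).
\end{equation}

\emph{Step 2: exchanges with older cells.} Let $s_n=3\sum_{1\le k<n}1/K_k\le1$. Put $v_1=0$, and for $n\ge2$ define $v_n\in\R^{1+d}$ by
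\[
 \hat u^n(v_n)=\Bigl(0,\,-\frac1{K_n\Lambda_n},\,\frac{s_n}{\Lambda_{n-1}},\,0,\dots,0\Bigr).
\]
Then, for $n\ge2$,
\begin{equation}\label{eq:v}
 f_n(v_n)=-1/K_n,\qquad f_{n-1}(v_n)=s_n,\qquad|v_n|\le2K_n/\Lambda_{n-1}.
\end{equation}
In particular $\tilde\omega^n_1(v_n)=m_n$, while $s_n/\Lambda_{n-1}\le\eta_0m_n$. Lemma~\ref{lem:exchange} provides $\beta_n$ on $\tilde A_n\cap E_n$ with $[\beta_n]=v_n$ and total variation at most $2m_n$. With $\beta_0=\beta_1=0$, set
\[
 \zeta_k=\beta_k-\sum_{n\ge k+2}\beta_n^+|_{C_k}+\mathbf 1_{\{k=0\}}\sum_n\beta_n^-,\qquad k\ge0 .
\]
Thus cell $n$ takes $\beta_n^+$ from the older cells and gives $\beta_n^-$ to cell $0$. By \eqref{eq:sides}, $\sum_k\zeta_k=0$.

\emph{Step 3: restoring masses and barycenters.} Let $F_n=\sum_{k\ge n}[\zeta_k]$, so that $F_0=0$. For $n\ge1$ we have $F_n=v_n+v_{n+1}+e_n$, where $e_n$ involves only the $\beta_k$ with $k\ge n+2$. For these indices $\Lambda_{k-1}\ge K_k^6\Lambda_n$, so by \eqref{eq:size},
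\[
 |e_n|\le c\sum_{k\ge n+2}K_km_k\le\frac{c}{K_n^4\Lambda_n}.
\]
Consequently $|(f_n-f_{n-1})(e_n)|\le cK_n^{-3}$. Similarly, $|f_{n-1}(v_{n+1})|\le4K_{n+1}^{-4}$. By \eqref{eq:v}, the remaining part of $(f_n-f_{n-1})(F_n)$ is
\[
 (f_n-f_{n-1})(v_n)+f_n(v_{n+1})=
 \begin{cases}s_2=3/K_1,&n=1,\\ s_{n+1}-s_n-1/K_n=2/K_n,&n\ge2.\end{cases}
\]
Dividing by $b_n$, we find $m_n\le\omega^n_1(F_n)\le4m_n$. On the other hand,
\[
 |\hat u^n(F_n)|\le\frac2{\Lambda_{n-1}}+K_n\bigl(|v_{n+1}|+|e_n|\bigr)\le\frac3{\Lambda_{n-1}}=\frac{3m_n}{K_n},
\]
so all other coordinates of $\hat\omega^n(F_n)$ are at most $cm_n/K_n$ in absolute value. Lemma~\ref{lem:exchange} provides $\sigma_n$ on $A_n\cap E_n$ with $[\sigma_n]=F_n$ and total variation at most $8m_n$. Since $\eta_0<\frac12$, we have $\sigma_n^+\ne0$. With $\sigma_0=0$, define
\[
 \xi_k=\zeta_k-\sigma_k+\sigma_{k+1}.
\]

\emph{Step 4: verification.} We have $[\xi_k]=[\zeta_k]-F_k+F_{k+1}=0$. As $\sum_nm_n<\infty$ and the $\sigma_k$ telescope, (i) holds. Moreover,
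\[
 \xi_k=\Bigl(\beta_k^++\mathbf 1_{\{k=0\}}\sum_n\beta_n^-+\sigma_k^-+\sigma_{k+1}^+\Bigr)
 -\Bigl(\beta_k^-+\sum_{n\ge k+2}\beta_n^+|_{C_k}+\sigma_k^++\sigma_{k+1}^-\Bigr).
\]
By \eqref{eq:sides}, the second bracket is concentrated on $C_k$ and $\sigma_{k+1}^+$ is concentrated on $C_{k+1}$. This proves (ii). Applying \eqref{eq:cost} to the first bracket bounds the sum in (iii) by $c\sum_nb_nm_n=c\sum_n1/K_n<\infty$. Finally, (iv) holds with $\lambda_k=|\beta_k|+|\sigma_k|$. Indeed, this measure has mass at most $10m_k$ and density at most $8m_k/|A_k|$, and we conclude by \eqref{eq:size} and \eqref{eq:volume}.
\end{proof}

Any coupling that has gap zero and leaves room for the circulation now yields a Bass continuum.

\begin{lemma}\label{lem:room}
Let $f,C_n,\xi_n$ be as in Lemma~\ref{lem:circulation}. Let $f$ be finite $\mu$-a.e., and let $\pi\in\Mcal(\mu,\nu)$ satisfy $D_\pi(f)=0$. Suppose that there are probability measures $\mu_n$ and absolutely continuous measures $\vartheta_n\ge2\xi_n^-$, both concentrated on $C_n$, such that
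\[
 \pi\ge\sum_n\mu_n\otimes\vartheta_n\qquad\text{and}\qquad\mu(I(\vartheta))=1,\quad\text{where }\vartheta:=\sum_n\vartheta_n .
\]
Then $(\mu,\nu)$ carries a Bass continuum.
\end{lemma}

\begin{proof}
By (i) and (ii), $\xi_n^-\ne0$, so $\vartheta_n\ne0$ and $\mu_n\ll\mu$. Put
\[
 \chi:=\pi+\sum_n\mu_n\otimes\xi_n\ \ge\ \tfrac12\pi+\sum_n\mu_n\otimes\xi_n^+ .
\]
For $x\in C_n$ we have $\chi_x=\pi_x+\frac{\rmd\mu_n}{\rmd\mu}(x)\,\xi_n$. Hence $\chi\in\Mcal(\mu,\nu)$ by (i), and by (i)--(iii),
\[
 D_\chi(f)=\sum_n\int f\,\rmd\xi_n=\sum_n\int(f-f_n)\,\rmd\xi_n^+<\infty .
\]
The open convex set $O_n=I(\vartheta_n+\xi_n^+)$ lies in $I(\chi_x)$ for $\mu_n$-a.e.\ $x$. Since $\xi_n^+\le\sum_k\xi_k^+=\sum_k\xi_k^-\le\vartheta$, the nonzero measure $\xi_n^+|_{C_{n+1}}$ is dominated by $\vartheta_{n+1}$. It is thus concentrated on both $O_n$ and $O_{n+1}$, and these sets meet. As $\vartheta$ is concentrated on $\bigcup_nO_n$, the convex hull of this union contains $I(\vartheta)$. So $\chi$ is linked.

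An affine function that equals $f$ $\nu$-a.e.\ would equal $f_0$ $\vartheta_0$-a.e.\ and $f_1$ $\vartheta_1$-a.e. This would force $f_0=f_1$, which is impossible because $u^1$ is a chart. Proposition~\ref{prop:continuum} applies.
\end{proof}

\section{One marginal can be prescribed}\label{sec:marginals}

\paragraph{Prescribing the terminal law.}
The main step is to fit a circulation under an arbitrary density.

\begin{lemma}\label{lem:fit}
Let $\rho\ne0$ be a finite absolutely continuous measure on $\R^d$, $d\ge2$, and let $L\subseteq I(\rho)$ be compact. The data in Lemma~\ref{lem:circulation} can be chosen so that $|\xi_n|\le\rho/4$ for all $n$, $L\subseteq C_0$, and each compact subset of $I(\rho)$ is covered by finitely many cells.
\end{lemma}

\begin{proof}
We also write $\rho$ for the density. At $\rho$-almost every point, some set $\{\rho>t\}$ with $t>0$ has Lebesgue density one. Choose such points $z_1,z_2,\dots$, dense in $\supp\rho$. Let $P$ be the projection onto the first two coordinates and let $\Pi_j=\conv\{Pz_1,\dots,Pz_j\}$. Each compact subset of $I(\rho)$ projects into $\operatorname{int}\Pi_j$ for all large $j$. We consider only $j\ge j_0$, where $\operatorname{int}\Pi_{j_0}$ is nonempty and contains $P(L)$.

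An \emph{edge function} of $\Pi_j$ is an affine function of $(y_1,y_2)$ with unit gradient that vanishes on an edge of $\Pi_j$ and is nonpositive on $\Pi_j$. Weighted by edge lengths, the edge functions of $\Pi_j$ add up to a negative constant. One of them is therefore negative at $z_{j+1}$, and is then also an edge function of $\Pi_{j+1}$.

Let $h,h'$ be the edge functions of two adjacent edges of $\Pi_j$, and let $z\in\{z_1,\dots,z_j\}$ project to their common vertex. For $r>0$ consider the chart
\begin{equation}\label{eq:chart}
 u(y)=\Bigl(\frac{h(y)}r+5,\ \frac{h'(y)}{10r}+5,\ \frac{(y-z)_3}r,\dots,\frac{(y-z)_d}r\Bigr).
\end{equation}
Its box $Q=\{|u|_\infty\le4\}$ has the form $z+rQ'$, with $Q'$ independent of $r$. On $Q$ we have $h,h'\le-r$, and all other edge functions of $\Pi_j$ are negative at $z$. There are only finitely many choices of $(h,h',z)$. Hence there is $\delta_j>0$ such that, for all these choices and all $r\le\delta_j$:
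\begin{enumerate}
\item[(1)] every edge function of $\Pi_j$ is at most $-r$ on $Q$;
\item[(2)] $|Q\cap\{\rho\le r\}|\le\eta|Q|$;
\item[(3)] $\|\hat u\|,\|\hat u^{-1}\|\le r^{-2}$.
\end{enumerate}

Let $r_n=10^{-n}r_0$, with $r_0\le\delta_{j_0}$ small. We choose edge functions $h_0,h_1,\dots$ by walking around $\Pi_{j_0}$, one edge per step. While on $\Pi_j$, we keep walking until $r_n\le\delta_{j+1}$ and $h_n$ is also an edge function of $\Pi_{j+1}$. We then continue around $\Pi_{j+1}$. In this way $h_n$ and $h_{n-1}$ belong to adjacent edges of a polygon $\Pi_{j(n)}$, where $j(n)\uparrow\infty$ and $r_n\le\delta_{j(n)}$. Put $g_n=h_n/r_n+5$, and let $u^n$ be the chart \eqref{eq:chart} for $(h,h',r)=(h_n,h_{n-1},r_n)$.

Let $y\in Q_n$ and $k>n$. By (1), the disc of radius $r_n$ around $Py$ lies in $\Pi_{j(n)}\subseteq\Pi_{j(k)}$. Thus $h_k(y)\le-r_n$ and $g_k(y)\le-5$, so we have a staircase. By (2) and (3), Lemma~\ref{lem:circulation} applies, for small $r_0$, with
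\[
 E_n=Q_n\cap\{\rho>r_n\},\qquad K_n=r_n^{-2},\qquad\Lambda_n=K_{n+1}^6\Lambda_{n-1}.
\]
Part (iv) of that lemma gives
\[
 |\xi_n|\le\Bigl(\sum_{k\ge1}\frac{K_k^{d+4}K_{k+1}^6}{r_k\Lambda_{k-1}}\Bigr)\rho .
\]
Here $K_k$ and $1/r_k$ grow exponentially, whereas $\Lambda_{k-1}=\Lambda_0K_2^6\cdots K_k^6$ grows faster than any exponential. The series therefore converges, and its sum is at most $\frac14$ if $\Lambda_0$ is large.

On any compact subset of $I(\rho)$, the functions $h_k$ with $k$ large are bounded above by one negative constant. There $g_k\le-2$ and $f_k\le-\Lambda_k\to-\infty$, so finitely many cells cover the set. If $r_0$ is small enough, then on $L$ we have $g_k\le-2$ for all $k\ge1$, and $|\hat y|\le K_1$. Hence $f_k\le-K_2^6\Lambda_0<-K_1^2\Lambda_0\le f_0$ on $L$, that is, $L\subseteq C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi'$ be a martingale coupling of subprobability measures $\mu',\nu'$, where $\nu'\le t\nu$ for some $t<1$. Assume that $\pi'$ is concentrated on the diagonal, or on $L\times L$ for a compact set $L\subseteq I(\nu)$. We first complete $\mu'$ to a law $\mu$ such that $(\mu,\nu)$ carries a Bass continuum.

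Apply Lemma~\ref{lem:fit} to $\rho=\nu-\nu'\sim\nu$, and put $\rho_n=\rho|_{C_n}\ge4\xi_n^-$. Then $\rho_n\ne0$ and $\sum_n\rho_n=\rho$. The barycenter $x_n$ of $\rho_n$ lies in the open set $I(\rho_n)\subseteq C_n\cap I(\nu)$. We spread this point out by a standard tilting argument, cf.\ \cite{MW}. Choose a bounded function $\theta_n:\R^d\to\R^d$ with
\[
 \int\theta_n\,\rmd\rho_n=0,\qquad\int y\,\theta_n(y)^\top\rho_n(\rmd y)=\rho(C_n)\operatorname{Id}.
\]
For example, $\theta_n$ can be taken affine on a bounded set of positive $\rho_n$-measure and zero elsewhere. Let $\mu_n$ be a probability measure with smooth density and barycenter $x_n$, supported in a ball in $I(\rho_n)$ that is so small that $|\theta_n(y)\cdot(x-x_n)|\le\frac12$ for all $y$ and all $x$ in the ball. Then
\[
 \pi:=\pi'+\sum_n\bigl(1+\theta_n(y)\cdot(x-x_n)\bigr)\,\mu_n(\rmd x)\,\rho_n(\rmd y)
\]
is a martingale coupling of
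\[
 \mu:=\mu'+\sum_n\rho(C_n)\mu_n
\]
and $\nu$. It moves mass only within cells, so $D_\pi(f)=0$. Since $\mu(I(\nu))=1$, Lemma~\ref{lem:room} applies with $\vartheta_n=\rho_n/2$. The sum defining $\mu$ is locally finite in $I(\nu)$. Taking for $\pi'$ the identity coupling of $(1-\eps)\nu$ therefore proves the last assertion of the theorem.

To prove density, let $\pi^\circ\in\Mcal(\mu^\circ,\nu)$ and $\eps\in(0,1)$. As $\nu(I(\nu))=1$, also $\mu^\circ(I(\nu))=1$. Choose a compact set $L_0\subseteq I(\nu)$ with $\mu^\circ(L_0)>1-\eps$. Next choose finitely many closed balls in $I(\nu)$, of positive $\nu$-measure, such that $L_0$ lies in the interior of the convex hull of their $\nu$-barycenters. Nonnegative combinations of the restrictions of $\nu$ to these balls give measures $q_{x,b}$, depending measurably on $x\in L_0$ and $b\in\R^d$, with
\[
 \int(y-x)\,q_{x,b}(\rmd y)=b,\qquad q_{x,b}\le c|b|\nu,
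\]
where $c$ does not depend on $x$ or $b$. For a compact set $L\subseteq I(\nu)$ containing $L_0$ and the balls, put $b(x)=\int_{L^c}(y-x)\,\pi^\circ_x(\rmd y)$ and
\[
 \pi':=(1-\eps)\,\mu^\circ|_{L_0}(\rmd x)\,\bigl(\pi^\circ_x|_L+q_{x,b(x)}\bigr)(\rmd y).
\]
This is a martingale coupling concentrated on $L\times L$. As $L$ exhausts $I(\nu)$, both $\nu(L^c)$ and $\int|b|\,\rmd\mu^\circ$ tend to zero. For large $L$ we thus have $\nu'\le(1-\eps/2)\nu$ and $\|\mu'-\mu^\circ\|_{\mathrm{TV}}\le3\eps$. The completed law satisfies $\|\mu-\mu^\circ\|_{\mathrm{TV}}\le6\eps$.
\end{proof}

\paragraph{Prescribing the initial law.}
When $\nu$ is at our disposal, no density bound is needed. Instead, each cell has to contain mass of $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:initial}]
Clearly (b) implies (a). Suppose that (c) fails, and consider a Bass martingale from $\mu$ to some $\nu$. Then $\mu(I(\nu))=1$. If $\supp\mu$ contained a relative boundary point of $I(\nu)$, a hyperplane through this point that misses $I(\nu)$ would support $\supp\mu$ and be $\mu$-null. So $\supp\mu$ is a compact subset of $I(\nu)$, and the martingale is optimal by \cite[Corollary~2.8]{BHP}. Hence (a) implies (c).

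Now assume (c). After an orthogonal change of coordinates, $\mu$ is concentrated on $\Omega=\{y_1<t^*\}$, where $t^*\in(-\infty,\infty]$ is the supremum of $y_1$ on $\supp\mu$. We can then find $t_0<t_1<\dots$ converging to $t^*$, and closed balls $V_n\subseteq\{t_n<y_1<t_{n+1}\}$ of radius at most one with centers in $\supp\mu$. Let $U_n$ be the concentric ball with half the radius, so that $\mu(U_n)>0$.

For slopes $0<S_0<S_1<\dots$ put
\[
 g_n(y)=S_n(y_1-t_n)+y_2,\qquad u^n=(g_n,g_{n-1},y_3,\dots,y_d).
\]
On $Q_n$ we have $(S_n-S_{n-1})|y_1-t_n|\le8+S_{n-1}(t_n-t_{n-1})$. Inductively we can therefore take $S_n$ so large that $g_n\ge1$ on $V_n$ and, if $n\ge1$, that $Q_n\subseteq\{y_1<t_{n+1}\}$ and $g_n\le-2$ on the compact set
\[
 \bigcup_{1\le k<n}Q_k\ \cup\ \bigcup_{k<n}V_k\ \cup\ \{|y|\le n,\ y_1\le t_{n-1}\}\ \subseteq\ \{y_1<t_n\}.
\]
This defines a staircase. We apply Lemma~\ref{lem:circulation} with $E_n=Q_n$, any admissible $K_n$, and $\Lambda_n$ to be specified. On $\Omega$ we have $f_n\to-\infty$, so the cells cover $\Omega$. If the ratios $\Lambda_n/\Lambda_{n-1}$ are large enough, then $V_n\subseteq C_n$ for all $n$.

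For each $n$ there is $\delta_n\in(0,\mu(U_n))$, depending only on $V_n$ and $\mu(U_n)$, with the following property. Whenever a measure $\vartheta_n$ satisfies $\int|\hat y|^2\,\rmd\vartheta_n\le\delta_n$ and $x\in U_n$, the point $x'$ for which
\[
 \pi_x:=\frac{\vartheta_n}{\mu(U_n)}+\Bigl(1-\frac{\vartheta_n(\R^d)}{\mu(U_n)}\Bigr)\delta_{x'}
\]
has barycenter $x$ lies in $V_n$. By (iv), taking the $\Lambda_k$ large ensures that $\int|\hat y|^2\,\rmd|\xi_n|\le\delta_n/4$ for all $n$. We may thus use $\vartheta_n=2\xi_n^-+c_n\gamma|_{C_n}$ with small $c_n>0$. For $x\notin\bigcup_nU_n$ let $\pi_x=\delta_x$.

The resulting martingale coupling $\pi$ has a terminal law $\nu\in\Pcal_2(\R^d)$ and moves mass only within cells. Moreover $I(\sum_n\vartheta_n)\supseteq\Omega$. Lemma~\ref{lem:room}, applied with $\mu_n=\mu(\,\cdot\mid U_n)$, proves (b).
\end{proof}

\paragraph{Terminal laws that force optimality.}
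Atoms whose weights decay fast enough leave no room for a circulation.

\begin{proof}[Proof of Proposition~\ref{prop:support}]
We may assume that the closed set affinely spans $\R^d$. If it is finite, the conjugate of every Bass potential is $\nu$-integrable, and Corollary~\ref{cor:criterion} applies. Otherwise let $y_1,y_2,\dots$ be distinct points that are dense in it, the first $d+1$ being affinely independent. Put $Y_k=\{y_1,\dots,y_k\}$ for $k>d$.

There are finitely many triangulations of $\conv Y_k$ with vertices in $Y_k$. For each of them, the nonnegative convex functions on $\conv Y_k$ that are affine on every simplex form a finitely generated cone. Let $\mathcal G_k$ be a finite set containing generators of all these cones, each extended to a Lipschitz convex function on $\R^d$. Let $L_k$ be the largest ratio $\Lip(e)/e(y)$ with $e\in\mathcal G_k$, $y\in Y_k$ and $e(y)>0$. Choose $\nu\in\Pcal_2(\R^d)$ concentrated on the $y_i$ and charging each of them, such that $L_k^2\,\nu(Y_k^c)\to0$.

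Let $\kappa,\pi\in\Mcal(\mu,\nu)$, where $\kappa$ is a Bass coupling with potential $\psi$. We may assume that $w=\psi^*\ge0$. By (F1), $w$ is finite at every $y_i$. Let $w_k\ge w$ be the largest convex function on $\conv Y_k$ that agrees with $w$ on $Y_k$. It is a nonnegative combination of elements of $\mathcal G_k$. For $d<j\le k$, let $g$ be the part of this combination formed by the generators that do not vanish identically on $Y_j$. Then
\[
 g=w\text{ on }Y_j,\qquad w_k-g\text{ is convex on }\conv Y_k,\qquad\Lip(g)\le L_k\sum_{y\in Y_j}w(y).
\]

For a finite measure $\rho$ with barycenter $\bar\rho$, write $\Gamma(\rho,g)=\int g\,\rmd\rho-\rho(\R^d)g(\bar\rho)$, with $\Gamma(0,g)=0$. For convex $g$, Jensen's inequality shows that this is nonnegative and increasing in $\rho$. Since $g\le w_j$ on $\conv Y_j$ and $g$ is Lipschitz,
\[
 \int\Gamma(\pi_x|_{Y_j},w_j)\,\rmd\mu\le D_\pi(g)=D_\kappa(g)
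 \le\int\Gamma(\kappa_x|_{Y_k},g)\,\rmd\mu+2\Lip(g)\int_{\{y\notin Y_k\}}|y-x|\,\rmd\kappa .
\]
Here $\Gamma(\kappa_x|_{Y_k},g)\le\Gamma(\kappa_x|_{Y_k},w_k)\le\Gamma(\kappa_x,w)$. By the Cauchy--Schwarz inequality and the choice of $\nu$, the last term tends to zero as $k\to\infty$. The left-hand side is therefore at most $D_\kappa(w)$.

Since $\nabla\psi\in\{y_1,y_2,\dots\}$ almost everywhere, we have $\psi(a)=\sup_i(a\cdot y_i-w(y_i))$. Hence $w_j\downarrow w$ locally uniformly on $I(\nu)$. Letting $j\to\infty$, Fatou's lemma gives $D_\pi(w)\le D_\kappa(w)$. By Corollary~\ref{cor:criterion}, $\kappa$ is optimal.
\end{proof}

\section{Conjugate exponents cannot be improved}\label{sec:moments}

We first bound the loss of optimality by the tail of the Bass measure.

\begin{proposition}\label{prop:tail}
Every Bass martingale $M$, with Bass coupling $\kappa\in\Mcal(\mu,\nu)$, satisfies
\begin{equation}\label{eq:tail}
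 \mBB(\mu,\nu)-J(\kappa)\le\liminf_{R\to\infty}R\,\E\bigl[|M_1-M_0|\,;\,|B_0|>R\bigr].
\end{equation}
Moreover, assertion (i) of Theorem~\ref{thm:moments} holds.
\end{proposition}

\begin{proof}
The convex functions $w_R(y)=\sup_{|a|\le R}(a\cdot y-\psi(a))$ are $R$-Lipschitz and increase to $w=\psi^*$. For $\pi\in\Mcal(\mu,\nu)$, Fatou's lemma gives
\[
 D_\pi(w)\le\liminf_RD_\pi(w_R)=\liminf_RD_\kappa(w_R).
\]
Let $\Delta_R(x)=\int w_R\,\rmd\kappa_x-w_R(x)$. If $|a(x)|\le R$, then $w_R(x)\ge a(x)\cdot x-\psi(a(x))\ge w^C(x)$, and so $\Delta_R(x)\le H(\kappa_x)$ by (F1). By dominated convergence, the integral of $\Delta_R$ over these $x$ tends to $D_\kappa(w)$. Corollary~\ref{cor:criterion} now yields
\begin{equation}\label{eq:tail2}
 \mBB(\mu,\nu)-J(\kappa)\le\liminf_R\int_{\{|a(x)|>R\}}\Delta_R\,\rmd\mu .
\end{equation}
Since $B_0=a(M_0)$ and $w_R$ is $R$-Lipschitz, \eqref{eq:tail} follows.

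Assume the hypotheses of (i). If $q<\infty$, H\"older's inequality bounds the expression under the $\liminf$ in \eqref{eq:tail} by
\[
 R\,\alpha(|a|>R)^{1/p}\ \E\bigl[|M_1-M_0|^q\,;\,|B_0|>R\bigr]^{1/q},
\]
and the last factor tends to zero. If $q=\infty$, let $\eps>0$ and take a finite $\eps$-net $N\subseteq I(\nu)$ of $\overline{I(\nu)}$. Then $-\psi(0)\le w_R\le\max_Nw+\eps R$ on $\overline{I(\nu)}$. Thus $\Delta_R=o(R)$ uniformly, and the right-hand side of \eqref{eq:tail2} vanishes.
\end{proof}

The matching examples are self-similar. Negative exponents account for the compactly supported case.

\begin{lemma}\label{lem:example}
Let $d\ge2$, $r\in(-\infty,0)\cup(2,\infty)$ and $r'=r/(r-1)$. There is a non-optimal Bass martingale in $\R^d$ with $\alpha(|a|>R)=O(R^{-r'})$, such that $\nu(|y|>R)=O(R^{-r})$ if $r>2$, and $\nu$ has compact support if $r<0$.
\end{lemma}

\begin{proof}
It suffices to treat $d=2$. For $d>2$ we take a product, as in \cite{BHP}: we add $\sum_{i\ge3}|a_i|$ to the potential and start the new coordinates at zero. The new terminal coordinates are bounded, and non-optimality is preserved because $J$ is additive on products.

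\emph{The cells.} Let $\lambda=2$ if $r>2$ and $\lambda=\frac12$ if $r<0$. Then $\theta=\lambda^r$ and $\Lambda=\lambda^{r-1}$ exceed one, and $\theta=\Lambda^{r'}$. For $n\in\mathbb Z$, let $\ell_n$ be the tangent to the strictly convex function $s\mapsto s^r$ at $s=\lambda^n$. Put
\[
 f_n(y)=\begin{cases}\ell_n(y_1),&n\text{ even},\\ \ell_n(y_2),&n\text{ odd},\end{cases}
 \qquad f=\sup_{n\in\mathbb Z}f_n,\qquad T(y_1,y_2)=\lambda(y_2,y_1).
\]
Then $f_{n+1}\circ T=\theta f_n$. The supremum of the even tangents lies between $\theta^{-2}s^r$ and $s^r$ on $(0,\infty)$, and so does the supremum of the odd ones. On the open quadrant, $f$ is locally a maximum of finitely many $f_n$.

Choose $W=(W_1,W_2)$ in the open quadrant with $\ell_{-1}(W_2)=\ell_1(W_2)>W_1^r$. Then
\begin{equation}\label{eq:W}
 f(W)=f_{-1}(W)=f_1(W)>f_0(W).
\end{equation}
Fix a cone $\mathcal K=\{y_1\le Ly_2,\ y_2\le Ly_1\}$, $L>1$, that contains $W$, and let $C_n=\{y\in\mathcal K\setminus\{0\}:f(y)=f_n(y)\}$. On $C_0$ the coordinate $y_1$ lies between $\frac14$ and $4$, and $(1,1)$ is an interior point. Thus the sets $C_n=T^nC_0$ are compact polygons, and a nonempty intersection of two of them is a face of both. Moving $W$ within the face $C_{-1}\cap C_1$, we may assume that it is a vertex of both polygons and that \eqref{eq:W} still holds. Near the point $(s,s)$ with $\ell_0(s)=\ell_1(s)$ we have $f=\max(f_0,f_1)$. Hence $C_0\cap C_1$ is an edge of positive length.

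\emph{The circulation.} By \eqref{eq:W}, the function $f_1-f_0$ has integral zero with respect to $\delta_W+\theta^{-1}\delta_{TW}$. The kernel of $f_1-f_0$ in $\R^3$ is spanned by the vectors $\hat y$, where $y$ runs through the two endpoints of $C_0\cap C_1$. So there is a signed measure $\sigma$ on these endpoints such that
\[
 \zeta_0:=\delta_W+\theta^{-1}\delta_{TW}-\sigma\qquad\text{satisfies}\qquad[\zeta_0]=0 .
\]
Since $TW\in C_0$, we have $\int f\,\rmd\zeta_0=\int(f-f_0)\,\rmd\zeta_0=f(W)-f_0(W)>0$. Put $\zeta_n=\theta^{-n}T^n_\#\zeta_0$, $\xi_0=\zeta_0$, and $\xi_n=\zeta_n-\zeta_{n-1}$ for $n\ge1$. Then $[\xi_n]=0$, the total variation of $\xi_n$ is $O(\theta^{-n})$, and $\sum_{n\ge0}\xi_n=0$. For $n\ge1$ the two terms $\theta^{-n}\delta_{T^nW}$ cancel, so $\xi_n$ is concentrated on the vertices of $C_n$. In particular $\int f\,\rmd\xi_n=0$ for $n\ge1$.

\emph{The Bass martingale.} If $r>2$, let $w=f$ on $\mathcal K$ and $w=\infty$ elsewhere. If $r<0$, use instead the intersection of $\mathcal K$ with a closed disc whose interior contains all $C_n$, $n\ge0$. Define
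\[
 \psi=w^*,\qquad a_n=\nabla f_n,\qquad\alpha=(1-\theta^{-1})\sum_{n\ge0}\theta^{-n}\delta_{a_n}.
\]
As $|a_n|=|r|\Lambda^n$, we have $\alpha(|a|>R)=O(R^{-r'})$. If $r<0$, then $\psi$ is Lipschitz, so $\nu$ has compact support. If $r>2$, then $w(0)=0$ and $w\ge c|y|^r$ with $c>0$. Hence $0\le\psi(a)=O(|a|^{r'})$, and $|\nabla\psi(a)|^r=O(|a|^{r'})$ by convexity. This gives $\nu(|y|>R)=O(R^{-r})$. In both cases $\nu\in\Pcal_2(\R^2)$. Let $\kappa$ be the Bass coupling.

Let $y$ be a vertex of $C_0$. The convex set $\partial w(y)$ contains $a_0$ and has nonempty interior. Otherwise $w$, which is polyhedral near $y$, would be affine on a segment with midpoint $y$, and this segment would lie in $C_0$. By self-similarity, $\partial w(T^ny)-a_n$ equals $\Lambda^n(\partial w(y)-a_0)$, up to an interchange of the coordinates. Consequently
\begin{equation}\label{eq:atoms}
 \mathbb P(M_1=T^ny\mid B_0=a_n)\ge\gamma(\partial w(y)-a_0)>0\qquad\text{for all }n\ge0 .
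\end{equation}
In particular $\nu$ has full affine span, so by (F1) the points $x_n=\nabla(\psi\star\gamma)(a_n)$ are distinct.

By \eqref{eq:atoms}, there is $\eps>0$ such that $\eps|\xi_n|\le\mu(\{x_n\})\kappa_{x_n}$ for all $n\ge1$. After decreasing $\eps$, this also holds for $n=0$, because $\xi_0$ lives on finitely many atoms of $\nu\sim\kappa_{x_0}$. Thus
\[
 \pi:=\kappa+\eps\sum_{n\ge0}\delta_{x_n}\otimes\xi_n\in\Mcal(\mu,\nu),\qquad
 D_\pi(w)=D_\kappa(w)+\eps\int f\,\rmd\zeta_0>D_\kappa(w).
\]
By Corollary~\ref{cor:criterion}, $\kappa$ is not optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Proposition~\ref{prop:tail} gives (i), and with it the sufficiency of $\frac1p+\frac1q\le1$. Assertion (ii) is Lemma~\ref{lem:example} with $r=q$. Now let $\frac1p+\frac1q>1$. If $q<\infty$, choose $r>q$ so close to $q$ that $r'>p$. If $q=\infty$, then $p<1$, and we choose $r<0$ with $r'=|r|/(|r|+1)>p$. In either case, Lemma~\ref{lem:example} provides a non-optimal Bass martingale with $\alpha\in\Pcal_p(\R^d)$ and $\nu\in\Pcal_q(\R^d)$.
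\end{proof}

\begin{thebibliography}{99}

\bibitem{BBHK} J.~Backhoff-Veraguas, M.~Beiglb\"ock, M.~Huesmann and S.~K\"allblad, Martingale Benamou--Brenier: a probabilistic perspective, \emph{Ann. Probab.} 48 (2020), 2258--2289.

\bibitem{BBP} J.~Backhoff-Veraguas, M.~Beiglb\"ock and G.~Pammer, Existence, duality, and cyclical monotonicity for weak transport costs, \emph{Calc. Var. Partial Differential Equations} 58 (2019), article 203.

\bibitem{BBST} J.~Backhoff-Veraguas, M.~Beiglb\"ock, W.~Schachermayer and B.~Tschiderer, Existence of Bass martingales and the martingale Benamou--Brenier problem in $\R^d$, arXiv:2306.11019.

\bibitem{Ba} R.~F.~Bass, Skorokhod imbedding via stochastic integrals, \emph{S\'eminaire de Probabilit\'es XVII}, Lecture Notes in Math. 986, Springer, 1983, 221--224.

\bibitem{BHP} M.~Beiglb\"ock, M.~Hasenbichler and G.~Pammer, Bass martingales need not stretch, arXiv:2611.06758.

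\bibitem{BJ} M.~Beiglb\"ock and N.~Juillet, On a problem of optimal transport under marginal martingale constraints, \emph{Ann. Probab.} 44 (2016), 42--106.

\bibitem{BGMN} D.~P.~Bourne, T.~Gallou\"et, Q.~M\'erigot and A.~Natale, Semi-discrete convex order and Laguerre tessellation fitting, arXiv:2606.29913.

\bibitem{BrJu} M.~Br\"uckerhoff and N.~Juillet, Instability of martingale optimal transport in dimension $d\ge2$, \emph{Electron. Commun. Probab.} 27 (2022).

\bibitem{HJLOP} M.~Hasenbichler, B.~Joseph, G.~Loeper, J.~Ob{\l}\'oj and G.~Pammer, The martingale Sinkhorn algorithm, arXiv:2310.13797.

\bibitem{KMSW} A.~Kleiner, B.~Moldovanu, P.~Strack and M.~Whitmeyer, The extreme points of fusions, arXiv:2409.10779.

\bibitem{MW} F.~Mattesini and J.~Wiesel, On the continuity of martingale optimal transport in higher dimensions, arXiv:2611.16429.

\bibitem{Vi} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

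\end{thebibliography}

\end{document}
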